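\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{emp}[dfn]{Example}

\newcommand{\nn}{\nonumber}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}
\title{Exact quasi-triviality of generalized KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

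\begin{abstract}
For generalized KdV equations on an unbounded rarefaction background, integrable or not, we prove that the quasi-Miura transformation is the asymptotic expansion of a wave operator. This operator is a homeomorphism from the multivalued solutions of the dispersionless equation onto the solutions of the dispersive one. No smallness is assumed.
\end{abstract}

\section{Introduction}
The Korteweg--de Vries (KdV) equation
\be\label{kdv}
u_t+uu_x+\e^2u_{xxx}=0
\ee
is obtained from the Riemann--Hopf equation $v_t+vv_x=0$ by the substitution \cite{BGI,DZ}
\be\label{qmkdv}
u=v+\frac{\e^2}{2}\p_x^2\log v_1+\e^4\p_x^2\biggl(\frac{v_4}{8v_1^2}-\frac{21v_2v_3}{40v_1^3}+\frac{2v_2^3}{5v_1^4}\biggr)+\cdots,\qquad v_j:=\p_x^jv.
\ee
A substitution of this kind is known as a {\it quasi-Miura transformation}, and its existence as {\it quasi-triviality}. Dubrovin and Yang~\cite{DY} expressed all terms of~\eqref{qmkdv} through intersection numbers on the moduli spaces of stable curves.

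Quasi-triviality does not require integrability. Consider the generalized KdV equation
\be\label{gkdv}
u_t+a(u)u_x+\e^2u_{xxx}=0,\qquad a'\neq0,
\ee
and its dispersionless limit
\be\label{hopf}
v_t+a(v)v_x=0.
\ee
Put $\mathcal{A}:=C^\infty(v)[v_1^{\pm1},v_2,v_3,\dots]$, with $\deg v_j=j$. The following is a special case of a theorem on general scalar evolutionary PDEs.

\smallskip

\noindent\textbf{Liu--Zhang's Theorem (\cite{LZ}).} {\em There are unique elements $U_g\in\mathcal{A}$ of degree $2g$ such that
\be\label{qm}
u=v+\sum_{g\geq1}\e^{2g}U_g
\ee
takes solutions of~\eqref{hopf} with $v_x\neq0$ to formal solutions of~\eqref{gkdv}.}

\smallskip

This is a statement about formal series. It produces no actual solution of~\eqref{gkdv}, and the series loses its meaning at the gradient catastrophe, where $v$ becomes multivalued. Two problems arise.

\smallskip

\noindent{\bf Problem A.} {\it For fixed $\e>0$, find a canonical bijection between the solutions of~\eqref{hopf}, multivalued ones included, and the solutions of~\eqref{gkdv}.}

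\smallskip

\noindent{\bf Problem B.} {\it Show that~\eqref{qm} is the asymptotic expansion of this bijection.}

\smallskip

We solve both problems for solutions of linear growth in~$x$. This is the growth of the initial value $u=x$ that selects the Witten--Kontsevich solution of KdV.

Let us fix the notation. We write $\|\cdot\|_k$ for the norm of the Sobolev space $H^k(\RR)$ of real functions, $\|\cdot\|:=\|\cdot\|_0$, and $H^\infty:=\bigcap_kH^k(\RR)$ with its Fr\'echet topology. Throughout the paper
\be\label{hyp}
0<a_-\leq a'(u)\leq a_+<\infty\quad(u\in\RR),\qquad a''\in H^\infty.
\ee
Every smooth function with positive derivative on a compact interval has an extension satisfying~\eqref{hyp}. Equation~\eqref{gkdv} has higher local symmetries only when $a'''=0$ (see~\cite{MSS}), so under~\eqref{hyp} it is non-integrable unless $a$ is affine.

Let $R$ be the inverse function of~$a$. Then $R(x/t)$ is the rarefaction solution of~\eqref{hopf}. For $t>0$ put
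\[
\mathcal{P}_t:=R(x/t)+H^\infty.
\]
By a {\it solution} of~\eqref{gkdv} we mean one for which $u-R(x/t)$ is continuous in~$t$ with values in~$H^\infty$. Let $\mathcal{C}_t\cong H^\infty$ be the set of plane curves
\be\label{curve}
x=t\,a(v)+\varphi(v),\qquad \varphi\in H^\infty.
\ee
For fixed $\varphi$ and varying~$t$, these curves form a multivalued solution of~\eqref{hopf}. It is a smooth increasing function $v^\varphi(x,t)$ of~$x$ whenever $ta'+\varphi'>0$, in particular for large~$t$.

\begin{thm}\label{main}
Assume~\eqref{hyp}, and let $\e>0$.
\begin{itemize}
\item[a)] For all $t_0>0$ and $u_0\in\mathcal{P}_{t_0}$, equation~\eqref{gkdv} has a unique solution on $0<t<\infty$ with $u(\cdot,t_0)=u_0$.
\item[b)] For every such solution there is a unique $\varphi\in H^\infty$ such that, as a function of~$y$,
\be\label{scatter}
t\,\bigl(u-v^\varphi\bigr)(ty,t)\to0\quad\mbox{in }H^\infty,\qquad t\to\infty.
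\ee
\item[c)] Every $\varphi\in H^\infty$ arises from exactly one solution $u^\varphi_\e$. For each $t>0$ the wave operator
\[
\Omega_\e:\ \mathcal{C}_t\to\mathcal{P}_t,\qquad \{x=ta(v)+\varphi(v)\}\mapsto u^\varphi_\e(\cdot,t),
\]
is a homeomorphism. It conjugates the flows of~\eqref{hopf} and~\eqref{gkdv}.
\end{itemize}
\end{thm}

\begin{thm}\label{expansion}
Let $\varphi\in H^\infty$ and $t_0>0$ satisfy $t_0a'+\varphi'>0$ on~$\RR$. For all $L,k\geq0$ and $\e_0>0$ there is a constant $C$ such that
\be\label{est}
\biggl\|\Bigl(u_\e^\varphi-v^\varphi-\sum_{g=1}^L\e^{2g}U_g[v^\varphi]\Bigr)(ty,t)\biggr\|_{k}\leq C\Bigl(\frac{\e}{t}\Bigr)^{2L+2},\qquad 0<\e\leq\e_0,\quad t\geq t_0.
\ee
The norm is taken in the variable~$y$.
\end{thm}
These theorems are proved in Sections~\ref{secA} and~\ref{secB}. The value of $t$ can be read off from an element of $\mathcal{C}_t$ or~$\mathcal{P}_t$, so some conjugacy exists as soon as part~a) holds. The point is that the conjugacy normalized by~\eqref{scatter} exists, reaches every solution, and has the local expansion~\eqref{qm}.

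Estimate~\eqref{est} is a small dispersion expansion for fixed~$t$, and a large time expansion for fixed~$\e$. By Theorem~\ref{main}, the second reading applies to all solutions. For KdV it can be combined with \cite[Theorem~1.1]{DY}.

\begin{cor}\label{wk}
Let $u$ be a solution of~\eqref{kdv} with $u-x/t\in H^\infty$. There is a unique $\varphi\in H^\infty$ such that, with $v=v^\varphi$ and uniformly in $x\in\RR$,
\[
u=v+\sum_{g=1}^L(12\e^2)^g\,\p_x^2M_g+O\bigl(t^{-2L-2}\bigr),\qquad t\to\infty,\quad L\geq0.
\]
Here $M_1=\frac1{24}\log v_1$, and
\[
M_g=\sum_{|\rho|=|\mu|=3g-3}\frac{\langle\tau_{\rho+1}\rangle}{m(\rho)!}\,Q^{\rho\mu}\,\frac{v_{\mu+1}}{v_1^{\ell(\mu)+g-1}},\qquad g\geq2.
\]
The sum runs over pairs of partitions, $\langle\tau_{\rho+1}\rangle$ are the $\psi$-class intersection numbers, and the integer matrices $(Q^{\rho\mu})$ and the remaining notation are those of~\cite{DY}.
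\end{cor}

The hard part of Theorem~\ref{main} is~b). Energy estimates give $u-R(x/t)=O(t^{-2/3})$, whereas \eqref{scatter} requires $O(t^{-1})$. The rate $t^{-2/3}$ is invariant under the scaling of KdV, and at this rate the nonlinearity is not a small perturbation. We pass this barrier by rescaling. The limit of any equation~\eqref{gkdv} is then KdV, for which we prove the following rigidity statement.

\begin{thm}\label{liouville}
Let $u$ be a real smooth solution of $u_t+uu_x+u_{xxx}=0$ on $\RR\times(0,1]$ with
\[
\bigl|\p_x^j(u-x/t)\bigr|\leq C_j\,t^{-(j+2)/3},\qquad j\geq0.
\]
Then $u=x/t$.
\end{thm}

Let us describe the closest earlier work. Masoero and Raimondo \cite{MR1,MR2} justified small dispersion expansions for generalized KdV equations with fixed decaying data, on finite time intervals before the gradient catastrophe. They also discussed the relation to quasi-triviality and to Dubrovin's theory of Hamiltonian perturbations~\cite{Du}. For $a(u)=u$, our class of solutions is related to the cylindrical KdV equation by a classical change of variables~\cite{H}, which we extend in Section~\ref{secinf}. That equation is solvable by inverse scattering for the Stark operator~\cite{CD}, and its large time behaviour was studied in this way in \cite{S,IS}. Inverse scattering is not available for the other functions~$a$. Large data scattering for non-integrable KdV type equations is known in a different setting, with decaying data, high powers and the linear Airy flow as the limit; see e.g.~\cite{FLPV}. The strategy of combining compactness with a Liouville theorem comes from Martel and Merle~\cite{MM}. Our higher energies imitate the KdV conservation laws, as used in~\cite{BS}.

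\paragraph{Organization of the paper.}
Section~\ref{secinf} rewrites~\eqref{gkdv} so that $t=\infty$ becomes a regular time. Section~\ref{secL} contains the proof of Theorem~\ref{liouville}. Problems~A and~B are solved in Sections~\ref{secA} and~\ref{secB}, and Section~\ref{secC} discusses the scope of the results. A technical lemma on Weyl solutions is proved in Appendix~\ref{app}.

\section{The equation at infinite time}\label{secinf}
This section reduces Theorem~\ref{main} to a global regularity statement. By~\eqref{hyp} we have $1/a_+\leq R'\leq1/a_-$ and $R''\in H^\infty$. Put
\be\label{ys}
y=\frac xt,\qquad s=\frac1t,\qquad u(x,t)=R(y)+s\,w(y,s).
\ee
In the variables $(y,s)$, equation~\eqref{gkdv} reads $u_s=s^{-1}(a(u)-y)u_y+\e^2su_{yyy}$. Taylor's formula and the identity $a'(R)R'=1$ turn it into
\be\label{weq}
w_s=\alpha(y,sw)\,ww_y+\beta(y,sw)\,w^2+\e^2\bigl(R'''+s\,w_{yyy}\bigr),
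\ee
where
\[
\alpha(y,z):=\int_0^1a'\bigl(R(y)+\theta z\bigr)d\theta,\qquad
\beta(y,z):=R'(y)\int_0^1(1-\theta)\,a''\bigl(R(y)+\theta z\bigr)d\theta.
\]
The functions $\alpha,\beta$ and all their derivatives are bounded. Hence~\eqref{weq} has no singularity at $s=0$, although its dispersion vanishes there. Solutions of~\eqref{gkdv} correspond to solutions of~\eqref{weq} that are continuous in $s>0$ with values in~$H^\infty$. These are automatically smooth in~$s$.

\begin{lem}\label{local}
Let $\e\geq0$, $s_*\geq0$ and $w_*\in H^\infty$. Equation~\eqref{weq} has a unique maximal solution $w\in C(J;H^\infty)$ with $w(s_*)=w_*$, where the interval $J$ is open in $[0,\infty)$. For $k\geq2$ it has the following properties.
\begin{itemize}
\item[a)] With $C$ depending only on $a$, $k$ and upper bounds for $\e$ and $\|sw\|_{L^\infty}$,
\be\label{tame}
\Bigl|\frac{d}{ds}\|w\|_k^2\Bigr|\leq C\bigl(1+\|w\|_{C^1}\bigr)\bigl(1+\|w\|_k^2\bigr).
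\ee
\item[b)] If $\tilde w$ satisfies~\eqref{weq} with an extra term $\rho$ on the right, then
\be\label{diff}
\Bigl|\frac{d}{ds}\|w-\tilde w\|_k^2\Bigr|\leq C\|w-\tilde w\|_k^2+2\|\rho\|_k\|w-\tilde w\|_k,
\ee
with $C$ depending only on $a$, $k$ and upper bounds for $s$, $\|w\|_k$ and $\|\tilde w\|_{k+1}$.
\item[c)] If $\|w\|_2$ is bounded on a bounded subinterval of~$J$, then $J$ contains the closure of this subinterval.
\item[d)] Let $J'\subset J$ be a compact interval containing~$s_*$. For nearby values of $(\e,w_*)$ the solution exists on~$J'$, and it depends continuously on $(\e,w_*)$ in $C(J';H^\infty)$.
\end{itemize}
\end{lem}
\begin{prf}
This is the classical energy method (cf.~\cite{K}). The operator $\e^2s\p_y^3$ is skew-symmetric in every~$H^k$, so it drops out of all energy identities. Put $A(w):=w\,\alpha(y,sw)$ and $B(w):=w^2\beta(y,sw)$. Moser's composition estimate, applied to the function $sw$, and the product estimate give
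\[
\|A\|_{C^1}\leq C\|w\|_{C^1},\qquad\|A\|_k\leq C\|w\|_k,\qquad\|B\|_k\leq C\|w\|_{L^\infty}\|w\|_k,
\]
with $C$ as in~a). Integration by parts and the commutator estimate give
\[
\bigl|\langle Af_y,f\rangle_{H^k}\bigr|\leq C\bigl(\|A\|_{C^1}\|f\|_k+\|A\|_k\|f\|_{C^1}\bigr)\|f\|_k.
\]
Taking $f=w$ proves~a). The difference $f=w-\tilde w$ satisfies
\[
f_s=A(w)f_y+\bigl(A(w)-A(\tilde w)\bigr)\tilde w_y+B(w)-B(\tilde w)+\e^2sf_{yyy}-\rho,
\]
which proves~b) and uniqueness. The same estimates hold for the Friedrichs regularization of~\eqref{weq}. They give existence in both directions, for a time controlled by $\|w_*\|_2$ and by bounds for $\e,s_*$. In the situation of~c), estimate~\eqref{tame} bounds all norms $\|w\|_k$, hence all norms $\|w_s\|_k$, so $w$ has limits at the endpoints. Finally, a solution $\tilde w$ with parameter $\tilde\e$ satisfies the hypothesis of~b) with $\rho=(\tilde\e^2-\e^2)(R'''+s\tilde w_{yyy})$. Thus d) follows from b), c) and Gronwall's inequality.
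\end{prf}

Let us write $v^\varphi$ in the variables~\eqref{ys}. Put $\chi:=\varphi\circ R\in H^\infty$ and $Y:=a(v^\varphi)$. Then~\eqref{curve} becomes $y=Y+s\chi(Y)$. If $t_0a'+\varphi'>0$, then $1+s\chi'$ has a positive lower bound for $0\leq s\leq1/t_0$. On this interval
\be\label{w0}
w_0:=\frac{v^\varphi-R(y)}{s}=-\chi(Y)\int_0^1R'\bigl(Y+\theta s\chi(Y)\bigr)d\theta
\ee
is continuous with values in~$H^\infty$ and solves~\eqref{weq} with $\e=0$. Since $t(u-v^\varphi)=w-w_0$, condition~\eqref{scatter} says exactly that $w$ extends to $s=0$ with
\be\label{data}
w(\cdot,0)=-R'\cdot(\varphi\circ R).
\ee
The right-hand side defines a linear homeomorphism of~$H^\infty$. We obtain the following reduction.

\begin{lem}\label{reduction}
Theorem~\ref{main} holds if, for $\e>0$, every maximal solution of~\eqref{weq} has $J=[0,\infty)$.
\end{lem}
\begin{prf}
Parts a) and~b), and the first sentence of~c), follow from~\eqref{data} and uniqueness. By Lemma~\ref{local}\,d), the map $w(0)\mapsto w(1/t)$ and its inverse are continuous. The conjugacy property holds by the definition of~$\Omega_\e$.
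\end{prf}

For $\e=0$ the hypothesis of Lemma~\ref{reduction} fails because of the gradient catastrophe. What has to be excluded for $\e>0$ is, above all, a catastrophe at the instant $s=0$.

\section{A Liouville theorem for the KdV equation}\label{secL}
We now prove Theorem~\ref{liouville}. Introduce the self-similar variables
\be\label{selfsim}
\eta=xt^{-1/3},\qquad\tau=\log t,\qquad\D:=\p_\tau+\tfrac23\eta\,\p_\eta.
\ee
A prime on a function of $(\eta,\tau)$ denotes~$\p_\eta$. Write $u=x/t-6t^{-2/3}q(\eta,\tau)$. Then
\be\label{qeq}
\D q+\tfrac13q-6qq'+q'''=0,
\ee
and the hypothesis says that each derivative $\p_\eta^jq$, $j\geq0$, is bounded on $\RR\times(-\infty,0]$. We must show that $q=0$.

Let $\K$ be the closure of $\{q(\cdot,\tau):\tau\leq0\}$ in $C^\infty(\RR)$, with the topology of locally uniform convergence of all derivatives. It is compact. For $q\in\K$ consider the Schr\"odinger equation
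\be\label{schr}
\psi''=P\psi,\qquad P:=q-\frac\eta6-\zeta.
\ee

\begin{lem}\label{weyl}
Let $r>0$ and $D_r:=\{|\zeta|\leq r,\ \im\zeta\geq0\}$. Equation~\eqref{schr} has nonzero solutions $\psi_\pm(\eta;q,\zeta)$ with the following properties.
\begin{itemize}
\item[a)] $\psi_\pm$ and $\psi_\pm'$ are continuous on $\RR\times\K\times D_r$, and holomorphic in $\zeta$ inside~$D_r$.
\item[b)] For each $\delta>0$ there is $C$ such that $|\psi_\pm|+|\psi_\pm'|\leq Ce^{-\sqrt{|\eta|}/C}$ whenever $\pm\eta\geq0$, $q\in\K$ and $\im\zeta\geq\delta$.
\item[c)] At $\zeta=0$ the function $\psi_-$ is real, and $\im(\overline{\psi}_+\psi_+')=1$.
\end{itemize}
\end{lem}
See Appendix~\ref{app} for the proof.

For $\im\zeta>0$ the decay determines $\psi_\pm$ up to a factor. From $(\im\overline\psi\psi')'=-\im\zeta\,|\psi|^2$ we see that $\psi_\pm$ has no zeros, and that the Weyl functions $m_\pm:=\psi_\pm'/\psi_\pm$ satisfy $\pm\im m_\pm>0$. A holomorphic self-map $m$ of the upper half-plane obeys $|m(\zeta)|\leq C|m(i)|(1+|\zeta|^2)/\im\zeta$. Apply this to $m_+$, $-m_-$ and $1/(m_--m_+)$. By compactness of~$\K$,
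\be\label{herglotz}
|m_+|+|m_-|+\frac1{|m_+-m_-|}\leq C\,\frac{|\zeta|^2}{\im\zeta},\qquad|\zeta|\geq1,\quad\im\zeta>0,
\ee
uniformly for $q\in\K$ and bounded~$\eta$.

From now on $q=q(\cdot,\tau)$ and $\zeta=\lambda e^{2\tau/3}$, where $\lambda$ does not depend on~$\tau$. Put $c:=2q+4\zeta$. Equation~\eqref{qeq} is equivalent to
\be\label{lax}
P_\tau=cP'+2c'P-\tfrac12c'''.
\ee
The second equation of the Lax pair, restricted to $\eta=0$, is
\be\label{timeeq}
\p_\tau\Psi=\M(\tau,\lambda)\Psi,\qquad
\M:=\begin{pmatrix}-c'/2&c\\ cP-c''/2&c'/2\end{pmatrix}\bigg|_{\eta=0}.
\ee
Denote by $\ell_\pm(\tau,\lambda)\subset\CC^2$ the line spanned by $(\psi_\pm,\psi_\pm')^T|_{\eta=0}$.

\begin{lem}\label{transport}
For $\im\lambda>0$ and for $\lambda=0$, the flow of~\eqref{timeeq} carries $\ell_\pm(\tau_1,\lambda)$ to $\ell_\pm(\tau_2,\lambda)$.
\end{lem}
\begin{prf}
Let $\im\lambda>0$, normalize $\psi=\psi_\pm$ by $\psi|_{\eta=0}=1$, and put $m=m_\pm|_{\eta=0}$. The Wronskian identity gives
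\[
m(\tau_2)-m(\tau_1)=-\int_0^{\pm\infty}\bigl(P(\tau_2)-P(\tau_1)\bigr)\psi(\tau_1)\psi(\tau_2)\,d\eta.
\]
Since $|P_\tau|\leq C(1+|\eta|)$, Lemma~\ref{weyl} and dominated convergence yield $m_\tau=-\int_0^{\pm\infty}P_\tau\psi^2d\eta$. By~\eqref{schr} and~\eqref{lax},
\[
P_\tau\psi^2=\Bigl(\bigl(cP-\tfrac12c''\bigr)\psi^2+c'\psi\psi'-c\,\psi'^2\Bigr)'.
\]
Hence $m_\tau=cP-\frac12c''+c'm-cm^2$, which is the Riccati equation of~\eqref{timeeq}. The case $\lambda=0$ follows by continuity.
\end{prf}

Choose vectors $e_\pm$ spanning $\ell_\pm(0,0)$. They form a basis of~$\CC^2$ by Lemma~\ref{weyl}\,c). The next lemma is where boundedness for all negative $\tau$ is used.

\begin{lem}\label{entire}
Equation~\eqref{timeeq} has a matrix solution $\Psi(\tau,\lambda)$ of determinant~$1$ that is entire in~$\lambda$, real for real~$\lambda$, and bounded on $\{\tau\leq0,\ |\zeta|\leq1\}$, such that
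\be\label{inline}
\Psi(\tau,\lambda)e_\pm\in\ell_\pm(\tau,\lambda),\qquad\im\lambda>0.
\ee
\end{lem}
\begin{prf}
Let $\Psi_0(\tau)\in SL_2(\RR)$ solve~\eqref{timeeq} for $\lambda=0$, with $\Psi_0(0)=I$. By Lemma~\ref{transport}, $\Psi_0(\tau)e_+=\sigma\cdot(1,m)^T$, where $m$ is the slope of $\ell_+(\tau,0)$. By Lemma~\ref{weyl}\,a),\,c), this slope stays in a compact subset of the open upper half-plane. The quantity $|\sigma|^2\im m$ is invariant under $SL_2(\RR)$. So $\Psi_0(\tau)e_+$ is bounded, and so is its complex conjugate. Therefore $\Psi_0$ and $\Psi_0^{-1}$ are bounded for $\tau\leq0$.

Put $\Psi:=\Psi_0T$, where
\[
T(\tau,\lambda)=I+\int_{-\infty}^\tau\Psi_0(\tau_1)^{-1}\bigl(\M(\tau_1,\lambda)-\M(\tau_1,0)\bigr)\Psi_0(\tau_1)\,T(\tau_1,\lambda)\,d\tau_1.
\]
The kernel is trace-free and is $O(|\zeta|+|\zeta|^2)$, hence integrable. Iteration gives all the stated properties except~\eqref{inline}, and shows that $T\to I$ as $\tau\to-\infty$.

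By Lemma~\ref{transport}, the line $\Psi(\tau,\lambda)^{-1}\ell_\pm(\tau,\lambda)$ does not depend on~$\tau$. Let $\tau\to-\infty$, so that $\zeta\to0$. By uniform continuity on $\K\times D_1$, the distance from $\ell_\pm(\tau,\lambda)$ to $\ell_\pm(\tau,0)=\Psi_0(\tau)\ell_\pm(0,0)$ in $\CC\mathbb{P}^1$ tends to zero. Since $\Psi_0^{\pm1}$ are bounded and $T\to I$, the constant line is $\ell_\pm(0,0)$.
\end{prf}

Both Weyl solutions are thus entire in~$\lambda$, with constant Wronskian. As in the theory of isomonodromic deformations~\cite{FN}, this leads to a differential equation in~$\lambda$ with polynomial coefficients. We need only one of these coefficients.

\medskip

\begin{prfn}{Theorem~\ref{liouville}}
Take $\tau=0$, so that $\zeta=\lambda$. Let $\Phi_\pm(\eta,\lambda)$ solve~\eqref{schr} with Cauchy data $\Psi(0,\lambda)e_\pm$ at $\eta=0$. Their Wronskian is $\det(e_+,e_-)$. Define
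\[
F(\eta,\lambda):=\frac{\Phi_+\p_\lambda\Phi_--\Phi_-\p_\lambda\Phi_+}{\det(e_+,e_-)}.
\]
This function is entire in~$\lambda$. It is unchanged if $e_\pm$ are replaced by another basis of~$\CC^2$. Taking the standard basis shows that $F$ is real for real~$\lambda$. By~\eqref{inline},
\be\label{Fweyl}
F=\frac{\p_\lambda\log\Phi_--\p_\lambda\log\Phi_+}{m_--m_+},\qquad\im\lambda>0.
\ee

We claim that $F$ is a polynomial in~$\lambda$. Let $|\lambda|\geq1$ and $\im\lambda>0$, and write $\Psi(\tau,\lambda)e_\pm=\sigma_\pm(\tau)(1,m_\pm)^T$. Choose $\tau_0\leq0$ with $|\lambda|e^{2\tau_0/3}=1$. By Lemma~\ref{entire}, the length of $\Psi(\tau_0,\lambda)e_\pm$ lies between two positive constants. So~\eqref{herglotz} gives $\bigl|\log|\sigma_\pm(\tau_0)|\bigr|\leq C|\lambda|/\im\lambda$. For $\tau_0\leq\tau\leq0$ it also gives
\[
|\p_\tau\log\sigma_\pm|=\bigl|c\,m_\pm-\tfrac12c'\bigr|\leq Ce^{4\tau/3}\,\frac{|\lambda|^3}{\im\lambda}.
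\]
Integrate this up to $\tau=0$, and then integrate $\p_\eta\log\Phi_\pm=m_\pm$. For bounded~$\eta$ we find
\[
\bigl|\log|\Phi_\pm(\eta,\lambda)|\bigr|\leq C|\lambda|^3/\im\lambda.
\]
The gradient estimate for harmonic functions on a disc of radius $\frac12\im\lambda$ bounds $\p_\lambda\log\Phi_\pm$. From \eqref{herglotz}, \eqref{Fweyl} and the reality of~$F$ we obtain
\[
|F(\eta,\lambda)|\leq C|\lambda|^5/|\im\lambda|^3,\qquad|\lambda|\geq2.
\]
On the circle $|\lambda|=r$ we have $|\lambda^2-r^2|=2r|\im\lambda|$, hence $|(\lambda^2-r^2)^3F|\leq Cr^8$. By the maximum principle, $|F|\leq Cr^2$ for $|\lambda|\leq r/2$. So $F$ is a polynomial in $\lambda$ of degree at most~$2$.

Next let $\Phi_1,\Phi_2$ be the solutions corresponding to the standard basis, and put $\tilde F:=\Phi_1'\p_\lambda\Phi_2'-\Phi_2'\p_\lambda\Phi_1'$. From $(\p_\lambda\Phi_i)''=P\,\p_\lambda\Phi_i-\Phi_i$ we get $F''=2PF+2\tilde F$ and $\tilde F'=PF'+1$. With $V:=q-\eta/6$ this gives
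\be\label{string}
F'''=4(V-\lambda)F'+2V'F+2.
\ee
In particular $F\not\equiv0$. Write $F=\sum_{j=0}^dF_j(\eta)\lambda^j$ with $F_d\not\equiv0$ and $d\leq2$, and put $F_{-1}:=-\eta/2$. Equation~\eqref{string} says that $F_d$ is constant and that
\[
4F_{j-1}'=4VF_j'+2V'F_j-F_j''',\qquad0\leq j\leq d.
\]
This is the Lenard recursion. Starting from $\mathcal{L}_0=1$, it produces
\[
\mathcal{L}_1=\frac V2,\qquad\mathcal{L}_2=\frac{3V^2-V''}8,\qquad\mathcal{L}_3=\frac{10V^3-10VV''-5V'^2+V''''}{32}.
\]
Hence $-\eta/2$ is a linear combination of $\mathcal{L}_0,\dots,\mathcal{L}_{d+1}$ with constant coefficients, the last of which is $F_d\neq0$. Since $q$ and its derivatives are bounded, $\mathcal{L}_i/\eta^i$ has a nonzero limit as $\eta\to\infty$. Therefore $d=0$, the function $V$ is affine, and the bounded function $q(\cdot,0)$ is constant.

The same argument applies to $q(\eta,\tau+\tau_1)$ for any $\tau_1\leq0$. So $q$ depends only on~$\tau$, and~\eqref{qeq} gives $q=q(0)e^{-\tau/3}$. Boundedness as $\tau\to-\infty$ forces $q=0$.
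\end{prfn}

\section{Solution to Problem A}\label{secA}
We verify the hypothesis of Lemma~\ref{reduction}. Replacing $u(x,t)$ by $u(\e x,\e t)$, we may assume $\e=1$. In the variables~\eqref{selfsim} put
\[
h:=t^{-2/3}=e^{-2\tau/3},\qquad u=R(y)+h\,W(\eta,\tau),\qquad y=h\eta.
\]
Then $w=t^{1/3}W$. Define
\[
N(y,z):=\int_0^z\bigl(a(R(y)+\theta)-y\bigr)d\theta=z^2b(y,z),\qquad b(y,z):=\int_0^1(1-\theta)\,a'\bigl(R(y)+\theta z\bigr)d\theta.
\]
The function $z=u-R(y)$ satisfies $z_t+\p_x\bigl(yz+N(y,z)\bigr)+z_{xxx}=-t^{-3}R'''(y)$. Equivalently,
\be\label{Weq}
\D W+\tfrac13W+n'+W'''=-G,\qquad n:=W^2b(y,hW),\quad G:=h^2R'''(y).
\ee
Primes on $a$ and $R$ still denote derivatives with respect to their arguments. Norms and integrals of functions of $(\eta,\tau)$ are taken in~$\eta$.

The operator $\D$ is the $\tau$-derivative at fixed~$y$. Since $w$ is smooth in $s$ with values in~$H^\infty$, the rule $\frac d{d\tau}\int f=\int(\D f+\frac23f)$ is valid for all integrands below. For $W_k:=\p_\eta^kW$ we get
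\begin{align}
&\D W_k+\tfrac{2k+1}3W_k+\p_\eta^{k+1}n+W_{k+3}=-\p_\eta^kG,\label{Wk}\\
&\frac d{d\tau}\|W_k\|^2=-\frac{4k}3\|W_k\|^2-2\int W_k\bigl(\p_\eta^{k+1}n+\p_\eta^kG\bigr).\label{normk}
\end{align}

\begin{lem}\label{bounds}
Every maximal solution exists for all $\tau\in\RR$, and $\sup_{\tau\geq0}\|W\|_k<\infty$ for each~$k$.
\end{lem}
\begin{prf}
Fix $\tau_1$ in the interval of existence, and consider first $\tau\geq\tau_1$. Constants may depend on $\tau_1$ and $W(\tau_1)$, but not on~$\tau$. Note that $h$ and all Sobolev norms of $G$ are bounded, and that $\|G\|=e^{-\tau}\|R'''\|_{L^2(dy)}$.

\smallskip

{\it Step 1: $k\leq1$.} Put $I_0:=\|W\|^2$, $I_1:=\|W'\|^2$ and $p:=h^{-3}\int_0^{hW}N(y,z)\,dz$. Since $\p_y\int_0^zN=R'N-z^2/2$, we have $p'=nW'+R'n-W^2/2$. So~\eqref{normk} gives
\be\label{I0}
\frac{dI_0}{d\tau}=\int(1-2R'b)W^2-2\int WG.
\ee
Put $\gamma:=a_-/(2a_+)\in(0,\frac12]$. By~\eqref{hyp} and the identity $2R'(y)b(y,0)=1$,
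\be\label{twobounds}
1-2R'b\leq1-2\gamma,\qquad|1-2R'b|\leq Ch|W|.
\ee
Next, $\D p=2p+n(\D W-\frac23W)$. For the energy $E:=\frac12I_1-\int p$ this yields
\be\label{energy}
\frac{dE}{d\tau}=-\frac23I_1+\int\Bigl(nW-\frac83p\Bigr)+\int(W''+n)G.
\ee
We have $|p|+|nW|\leq C|W|^3$ and $\|W\|_{L^\infty}\leq(I_0I_1)^{1/4}$. Hence $\int|W|^3\leq\delta I_1+C_\delta I_0^{5/3}$ for every $\delta>0$. After integration by parts, the last integral in~\eqref{energy} is $O(1+I_0)$. Therefore
\be\label{Eineq}
\frac{dE}{d\tau}+E\leq C(1+I_0)^{5/3},\qquad I_1\leq4E+CI_0^{5/3}.
\ee

By~\eqref{I0} and the first bound in~\eqref{twobounds}, $1+I_0\leq Ce^{(1-2\gamma)\tau}$. Then~\eqref{Eineq} gives $I_1\leq Ce^{5(1-2\gamma)\tau/3}$, and so
\[
h\|W\|_{L^\infty}\leq Ce^{-4\gamma\tau/3}.
\]
The right-hand side is integrable. Using now the second bound in~\eqref{twobounds}, we see from~\eqref{I0} that $I_0$ is bounded. By~\eqref{Eineq}, so is~$I_1$.

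\smallskip

{\it Step 2: $k\geq2$.} Assume that $\|W\|_{k-1}$ is bounded, and put $X:=1+\|W_k\|$. Then $\|W_j\|_{L^\infty}\leq C$ for $j\leq k-2$, and $\|W_{k-1}\|_{L^\infty}\leq CX^{1/2}$. Regard $n$ as a function of $(\eta,W)$, and put
\[
\nu:=\frac{\p n}{\p W}=W\alpha(y,hW),\qquad\mbox{so that}\qquad\frac{\p\nu}{\p W}=a'\bigl(R(h\eta)+hW\bigr).
\]
For bounded~$W$, all partial derivatives of $n$ are bounded, those in $\eta$ alone are $O(W^2)$, and $\p_W^3n=O(h)$. The chain rule gives, for the total derivative,
\[
\p_\eta^{k+1}n=\nu W_{k+1}+(k+1)\nu'W_k+r_k.
\]
Each term of $r_k$ is a partial derivative of $n$ times a product of factors $W_j$, $1\leq j\leq k-1$, of total order at most $k+1$. At most two of the factors are $W_{k-1}$, except for the term $(\p_W^3n)W_1^3$ when $k=2$. Estimating one factor in $L^2$ and the others in~$L^\infty$, and treating $\p_\eta^kn$ in the same way, we get
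\be\label{rk}
\|r_k\|\leq CX^{1/2}+ChX,\qquad\|\p_\eta^kn\|\leq CX.
\ee
Formulas \eqref{Wk}, \eqref{normk} and integration by parts give
\begin{align}
\frac d{d\tau}\int W_k^2={}&-\frac{4k}3\int W_k^2-(2k+1)\int\nu'W_k^2-2\int W_k\bigl(r_k+\p_\eta^kG\bigr),\nn\\
\frac d{d\tau}\int\nu W_{k-1}^2={}&-3\int\nu'W_k^2+\int\Bigl(\D\nu+\nu'''-\frac{4(k-1)}3\nu\Bigr)W_{k-1}^2\nn\\
&-2\int\nu W_{k-1}\bigl(\p_\eta^kn+\p_\eta^{k-1}G\bigr).\nn
\end{align}
By~\eqref{Weq}, the terms containing $W_3$ cancel in $\D\nu+\nu'''$. All other terms of $\nu'''$ carry a factor~$h$. Thus
\[
|\D\nu+\nu'''|\leq C(1+|W_1|)+Ch\bigl((1+|W_1|)|W_2|+|W_1|^3\bigr),
\]
and the integral of this against $W_{k-1}^2$ is at most $CX^{1/2}+ChX^2$. Define
\[
E_k:=\int W_k^2-\frac{2k+1}3\int\nu W_{k-1}^2.
\]
The terms $\int\nu'W_k^2$ cancel in its derivative. With~\eqref{rk} we arrive at
\be\label{Ek}
\Bigl|\frac{dE_k}{d\tau}+\frac{4k}3\|W_k\|^2\Bigr|\leq CX^{3/2}+ChX^2,\qquad\bigl|E_k-\|W_k\|^2\bigr|\leq C.
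\ee
Add a constant to $E_k$ so that $E_k\geq1+\|W_k\|^2$. Then $dE_k/d\tau\leq(Ch-1)E_k+C$. Since $h$ is integrable, $E_k$ is bounded. This completes the induction.

\smallskip

{\it Step 3: $\tau\leq\tau_1$.} On a bounded interval of~$\tau$, the function $h$ is again bounded. The relations \eqref{I0}, \eqref{energy}, \eqref{Ek} give successively
\[
|dI_0/d\tau|\leq C(1+I_0),\qquad|dE/d\tau|\leq C(1+|E|),\qquad|dE_k/d\tau|\leq C(1+|E_k|).
\]
So all Sobolev norms stay bounded on bounded intervals in both directions. Global existence follows from Lemma~\ref{local}\,c).
\end{prf}

\begin{lem}\label{decay}
$\|W\|_{C^1}\to0$ as $\tau\to\infty$.
\end{lem}
\begin{prf}
Since $\|W'\|_{L^\infty}^2\leq C\|W\|_{L^\infty}\|W''\|_{L^\infty}$, it is enough to show that $\|W\|_{L^\infty}\to0$. Suppose that $|W(\eta_j,\tau_j)|\geq\delta>0$ with $\tau_j\to\infty$. Put $y_j:=e^{-2\tau_j/3}\eta_j$ and
\[
W^{[j]}(\eta,\tau):=W\bigl(\eta+\eta_je^{2\tau/3},\ \tau+\tau_j\bigr).
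\]
This change of variables preserves $\D$ and~$\p_\eta$. So $W^{[j]}$ solves~\eqref{Weq} with $h$ replaced by $h_j:=e^{-2(\tau+\tau_j)/3}$ and $y$ replaced by $y_j+h_j\eta$.

Passing to a subsequence, we may assume that $a'(R(y_j))\to a_*\in[a_-,a_+]$. Then $b(y_j+h_j\eta,h_jW^{[j]})\to a_*/2$ and the forcing term tends to zero, both locally uniformly. By Lemma~\ref{bounds}, each $\p_\eta^kW^{[j]}$ is bounded on $\tau\geq-\tau_j$, uniformly in~$j$. By the equation, its $\tau$-derivative is locally bounded. The Arzel\`a--Ascoli theorem gives a limit $W^{[\infty]}$ on~$\RR^2$, bounded together with all its $\eta$-derivatives, which solves
\[
\D W+\tfrac13W+a_*WW'+W'''=0.
\]
Thus $q=-a_*W^{[\infty]}/6$ solves~\eqref{qeq}, and it vanishes for $\tau\leq0$ by Theorem~\ref{liouville}. This contradicts $|W^{[\infty]}(0,0)|\geq\delta$.
\end{prf}

\begin{prfn}{Theorem~\ref{main}}
By Lemma~\ref{bounds}, $J\supset(0,\infty)$. We return to the variables $(y,s)$. We have $w=s^{-1/3}W$ and $w_y=s^{-1}W'$. So $\|sw\|_{L^\infty}$ is bounded as $s\to0$, and Lemma~\ref{decay} gives $\|w\|_{C^1}=o(1/s)$. By~\eqref{tame},
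\[
\frac d{ds}\log\bigl(1+\|w\|_2^2\bigr)=o(1/s),\qquad s\to0.
\]
Hence $\|w\|_{C^1}\leq C\|w\|_2=O(s^{-1/2})$, which is integrable at $s=0$. A second use of~\eqref{tame} shows that $\|w\|_2$ is bounded as $s\to0$. By Lemma~\ref{local}\,c), $0\in J$. Now apply Lemma~\ref{reduction}.
\end{prfn}

\section{Solution to Problem B}\label{secB}
We first need the behaviour of $U_g$ for large~$t$. The proof of the next lemma repeats the construction of~\cite{LZ} in our case, and so also proves the theorem quoted in the Introduction.

\begin{lem}\label{formal}
As $t\to\infty$, $U_g[v^\varphi](ty,t)=O(t^{-2g})$ locally uniformly in~$y$.
\end{lem}
\begin{prf}
Let $f'=a$ and $U_0:=v$. The series~\eqref{qm} solves~\eqref{gkdv} if and only if
\[
\p_tU_g+\p_x\bigl(a(v)U_g\bigr)=S_g:=-\p_x^3U_{g-1}-\p_x\,[\e^{2g}]\,f\Bigl(\sum_{j<g}\e^{2j}U_j\Bigr),\qquad g\geq1.
\]
Here $[\e^{2g}]$ extracts a coefficient. By induction, $S_g\in\mathcal{A}$ has degree $2g+1$.

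Put $Y=a(v)$ and $x_k:=\p^kx/\p Y^k$. Then $\mathcal{A}=C^\infty(Y)[x_1^{\pm1},x_2,\dots]$, and every $x_k$ has degree~$-1$. So an element of degree $d$ contains only the powers $x_1^{-j}$ with $j\geq d$. On a solution $x=tY+\chi(Y)$ of~\eqref{hopf} we have $x_1=t+\chi'(Y)$, and $x_k=\chi^{(k)}(Y)$ for $k\geq2$. Hence $\p_t+a(v)\p_x$ acts as $\p/\p x_1$, and $\p_xa(v)=1/x_1$. The equation for $U_g$ becomes $\p(x_1U_g)/\p x_1=x_1S_g$. Its only solution of degree $2g$ is
\[
U_g=-\frac1{x_1}\int_{x_1}^\infty\xi\,S_g(Y,\xi,x_2,x_3,\dots)\,d\xi.
\]
It contains only the powers $x_1^{-j}$ with $j\geq2g$, which gives the stated bound.
\end{prf}

\begin{prfn}{Theorem~\ref{expansion}}
Let $0\leq s\leq1/t_0$. In this proof, $O(\cdot)$ refers to every norm $\|\cdot\|_k$ and is uniform in $0\leq\e\leq\e_0$. Let $w^\e$ be the solution of~\eqref{weq} with the data~\eqref{data}. It exists on $[0,1/t_0]$, by Theorem~\ref{main} if $\e>0$ and by~\eqref{w0} if $\e=0$. By Lemma~\ref{local}\,d) and compactness of $[0,\e_0]$, we have $w^\e=O(1)$.

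The nonlinear part of~\eqref{weq} is $s^{-2}\Gamma(sw)$, where
\[
\Gamma(z):=\alpha(y,z)zz_y+\beta(y,z)z^2.
\]
The map $\Gamma:H^{k+1}\to H^k$ is smooth, and its derivatives are bounded on bounded sets. Substitute the series $\sum_{g\geq0}\e^{2g}w_g$ into~\eqref{weq}, with $w_0$ given by~\eqref{w0}. For $g\geq1$ we get
\begin{align}
\p_sw_g-\mathcal{T}w_g={}&\delta_{g,1}R'''+s\,\p_y^3w_{g-1}\nn\\
&+\sum_{r\geq2}\frac{s^{r-2}}{r!}\sum_{\substack{g_1+\dots+g_r=g\\ g_i\geq1}}D^r\Gamma(sw_0)(w_{g_1},\dots,w_{g_r}).\label{wg}
\end{align}
Here $\mathcal{T}$ is the linearization of the nonlinear part at~$w_0$. It is a first order differential operator whose coefficients, together with their $y$-derivatives, are bounded up to $s=0$. So the transport equations~\eqref{wg} with $w_g(0)=0$ have unique solutions in $C([0,1/t_0];H^\infty)$. By induction, the right-hand side of~\eqref{wg} is $O(s^{2g-2})$, and
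\be\label{wgorder}
w_g=O(s^{2g-1}),\qquad g\geq1.
\ee

We claim that $sw_g=U_g[v^\varphi]$ for $g\geq1$. Suppose that this holds for smaller indices. Both series are formal solutions, so $d:=U_g/s-w_g$ satisfies $\p_sd=\mathcal{T}d$ for $s>0$. By Lemma~\ref{formal} and~\eqref{wgorder}, $d\to0$ as $s\to0$, locally uniformly in~$y$. Integration along the characteristics of $\mathcal{T}$ gives $d=0$.

Put $\tilde w:=\sum_{g=0}^L\e^{2g}w_g$. Then $s\tilde w=\sum_{g=0}^L(\e s)^{2g}z_g$, where $z_g:=s^{1-2g}w_g=O(1)$. Expand $\Gamma(s\tilde w)$ by Taylor's formula in $(\e s)^2$, keeping the $z_g$ fixed. The remainder after order $L$ is $O((\e s)^{2L+2})$. By~\eqref{wg}, $\tilde w$ satisfies~\eqref{weq} with the extra term
\[
\rho=s^{-2}O\bigl((\e s)^{2L+2}\bigr)-\e^{2L+2}\bigl(\delta_{L,0}R'''+s\,\p_y^3w_L\bigr)=O\bigl(\e^{2L+2}s^{2L}\bigr).
\]
Since $w^\e(0)=\tilde w(0)$, estimate~\eqref{diff} gives $w^\e-\tilde w=O(\e^{2L+2}s^{2L+1})$. Multiplying by~$s$, we obtain~\eqref{est}.
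\end{prfn}

\begin{prfn}{Corollary~\ref{wk}}
The KdV equation of~\cite{DY} becomes~\eqref{kdv} under $t\mapsto-t$, $\e^2\mapsto12\e^2$. The element $\p_x^2M_g\in\mathcal{A}$ has degree~$2g$. By \cite[Theorem~1.1]{DY} and the uniqueness of~$U_g$, we have $U_g=12^g\p_x^2M_g$. Now use Theorem~\ref{main}\,b), and Theorem~\ref{expansion} with $k=1$ and large~$t_0$. The case $L=0$ determines $\varphi$ through~\eqref{data}.
\end{prfn}

\begin{emp}
For KdV, equation~\eqref{weq} is $w_s=ww_y+\e^2sw_{yyy}$. To first order in $\varphi$ its solution is $w=-\exp(\frac12\e^2s^2\p_y^3)\varphi$. To the same order, $\p_x^2M_g=-\langle\tau_{3g-2}\rangle s^{2g+1}\varphi^{(3g)}(y)$. Comparing the two recovers the known value $\langle\tau_{3g-2}\rangle=1/(24^gg!)$.
\end{emp}

\section{Conclusion}\label{secC}
The homogeneity condition that singles out the quasi-Miura transformation is an initial condition at $t=\infty$. The transformation itself is the expansion of the solution operator of~\eqref{weq} started at $s=0$.

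The Riemann hierarchy $v_\sigma+g(v)v_x=0$, $g\in H^\infty$, acts on the curves~\eqref{curve} by the translations $\varphi\mapsto\varphi+\sigma g$. Through $\Omega_\e$ it gives globally defined commuting symmetries of~\eqref{gkdv}, which act simply transitively on the solutions. On monotone curves, their orbits are asymptotic to those of the formal symmetries obtained from~\eqref{qm}. So these formal symmetries are realized for every $a$ satisfying~\eqref{hyp}. Integrability, in the sense of~\cite{LZ}, is the additional property that their coefficients are differential polynomials.

Our results do not cover bounded step-like data, or the other three equations treated in~\cite{DY}. For the Burgers equation $u_t+uu_x=\e u_{xx}$, the analogue of~\eqref{weq} is $w_s=ww_y-\e w_{yy}$. It is backward parabolic, so one cannot expect a wave operator defined on all of~$H^\infty$. For the intermediate long wave and discrete KdV equations the formal rescaling limit is again KdV. It is natural to ask whether Theorem~\ref{liouville} leads to exact quasi-triviality in these cases too.

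\begin{appendix}

\section{Proof of Lemma~\ref{weyl}}\label{app}
We use the Liouville--Green construction \cite[Chapter~6]{O}, keeping track of uniformity. Choose $\eta_0\geq1$ so that $|q|+|\zeta|\leq\eta_0/12$ for all $q\in\K$ and $\zeta\in D_r$. For $\eta\geq\eta_0$ put
\[
\kappa:=\sqrt{-P},\qquad\xi(\eta):=\int_{\eta_0}^\eta\kappa,\qquad\omega:=\kappa^{-1/2},
\]
with principal branches. Then $\im\kappa\geq0$, and $|\kappa|$ is comparable to~$\sqrt\eta$. Since $q'$ and $q''$ are uniformly bounded, $|\omega\omega''|\leq C\eta^{-3/2}$.

The function $\psi_+=\omega e^{i\xi}\mu$ solves~\eqref{schr} if and only if $(\omega^2e^{2i\xi}\mu')'=-\omega\omega''e^{2i\xi}\mu$. This holds for the solution of the Volterra equation
\be\label{volterra}
\mu(\eta)=1+\frac1{2i}\int_\eta^\infty\Bigl(1-e^{2i(\xi(\theta)-\xi(\eta))}\Bigr)(\omega\omega''\mu)(\theta)\,d\theta,
\ee
whose derivative is
\[
\mu'(\eta)=\kappa(\eta)\int_\eta^\infty e^{2i(\xi(\theta)-\xi(\eta))}(\omega\omega''\mu)(\theta)\,d\theta.
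\]
The kernel of~\eqref{volterra} is bounded by the integrable function $C\theta^{-3/2}$. So its Neumann series converges uniformly in $(\eta,q,\zeta)$, and
\be\label{mu}
|\mu-1|+|\mu'/\kappa|\leq C\eta^{-1/2}.
\ee
By dominated convergence, $\mu$ and $\mu'$ are continuous in $(\eta,q,\zeta)$ and holomorphic inside~$D_r$. Extending $\psi_+$ to $\eta<\eta_0$ by~\eqref{schr}, we get~a). Part~b) follows from~\eqref{mu} and
\[
\im\kappa=\frac{\im\zeta}{2\operatorname{Re}\kappa}\geq\frac{\delta}{C\sqrt\eta}.
\]
At $\zeta=0$ the functions $\kappa,\xi,\omega$ are real. The quantity $\im(\overline\psi_+\psi_+')=|\mu|^2+\im(\overline\mu\mu')/\kappa$ does not depend on~$\eta$, and it equals~$1$ by~\eqref{mu}.

To construct $\psi_-$, replace $\eta$ by $-\eta$. Then $\operatorname{Re}P\geq\eta/12$ for $\eta\geq\eta_0$, and we take $\kappa:=i\sqrt P$. Now $\im\kappa\geq\sqrt\eta/C$, and the same construction gives a) and~b). At $\zeta=0$ the kernel of~\eqref{volterra} is real, and so is $\psi_-:=e^{i\pi/4}\omega e^{i\xi}\mu$. \hfill$\Box$

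\end{appendix}

\end{document}
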